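# The skew Eckmann–Hilton theorem without a braiding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lack and Street related skew duoidal structures to opmonoidal monads under two hypotheses: the base is lax braided, and a comparison map $\chi$ is invertible. We remove the first hypothesis. On any monoidal category, the structures with $\chi$ invertible are classified by lax braided categories equipped with a monadic central functor to the base. Thus the braiding becomes a conclusion, as in the classical Eckmann–Hilton argument. The second hypothesis is automatic when the base has duals. The classification also supplies two conditions missing from the original statement, and its monadic form holds in every braided monoidal bicategory.

## 1. Setting and results

### 1.1 Setting

We treat monoidal categories as strict and often write $AB$ for $A\otimes B$. An opmonoidal functor $G$ has structure maps $G_0,G_2$, with iterates $G_n$.

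A *bimonad* is an opmonoidal monad $T$. Its algebras form a monoidal category $\mathcal A^T$, with
$$(M,a)\otimes(N,b)=(MN,(a\otimes b)T_2).$$
The free–forgetful adjunction $F\dashv U$ is opmonoidal, and $U$ is strict [BLV, §2]. The fusion maps are
$$v_{A,B}=(\mu_A\otimes1)T_2:T(TA\otimes B)\to TA\otimes TB,$$
$$v'_{A,B}=(1\otimes\mu_A)T_2:T(B\otimes TA)\to TB\otimes TA.$$

A *skew monoidal structure* [Sz] consists of a product $*$, a unit $I$, and natural maps
$$\alpha:(A*B)*C\to A*(B*C),\qquad \lambda:I*A\to A,\qquad \rho:A\to A*I.$$
These satisfy Mac Lane's five axioms but need not be invertible. By [LS2, §3], every bimonad defines a skew monoidal structure $*_T$:
$$A*_TX=TA\otimes X,\qquad \alpha=v\otimes1,\qquad \lambda=T_0\otimes1,\qquad \rho=\eta. \tag{1}$$

A *normal skew duoidal structure* on a monoidal category $(\mathcal A,\otimes,I)$ is a skew monoidal structure $*$ with the same unit $I$, together with an opmonoidal structure
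$$\gamma_{A,B;X,Y}:(AB)*(XY)\to(A*X)\otimes(B*Y),\qquad \gamma_0:I*I\to I$$
on $*:\mathcal A^2\to\mathcal A$, such that $\alpha,\lambda,\rho$ are opmonoidal. In particular $\gamma_0=\lambda_I$. Here $I$ carries its trivial comonoid structure; any other is isomorphic to this one through its counit. The word "normal" refers only to the common unit.

Such a structure has an associated bimonad
$$TA=A*I,\quad \eta=\rho,\quad \mu_A=(1*\lambda_I)\alpha_{A,I,I},\quad T_2=\gamma_{A,B;I,I},\quad T_0=\lambda_I.$$
It also has two comparison maps, familiar from the non-skew case [GL]:
$$\chi_{A,X}=(1\otimes\lambda_X)\gamma_{A,I;I,X}:A*X\to TA\otimes X,$$
$$\chi'_{A,X}=(\lambda_X\otimes1)\gamma_{I,A;X,I}:A*X\to X\otimes TA.$$
We call the structure *tight* if $\chi$ is invertible.

The *lax centre* $Z_\ell(\mathcal A)$ [DPS] consists of objects $M$ with natural maps $\sigma_X:MX\to XM$ such that $\sigma_I=1$ and $\sigma_{XY}=(1\otimes\sigma_Y)(\sigma_X\otimes1)$. These maps give $Z_\ell(\mathcal A)$ a *lax braiding*: a possibly non-invertible braiding which is the identity when either argument is $I$.

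### 1.2 Previous results

If $\alpha,\lambda,\rho,\gamma$ are all invertible, the structure amounts to a braiding on $\mathcal A$. This is due to Joyal and Street [JS]; see also [AM, Proposition 6.11].

The strongest skew result I know is that of Lack and Street. They assume a lax braiding $c$ on $\mathcal A$, and equip (1) with
$$\gamma_{A,B;X,Y}=(1\otimes\tau_{B,X}\otimes1)(T_2\otimes1\otimes1),\qquad\gamma_0=T_0, \tag{2}$$
where $\tau_{B,X}=c_{TB,X}$. Theorem 2.1 of [LS] states that this is an equivalence between bimonads and tight structures. Theorem 3.4 of [LS] extends it to a 2-adjunction with unit $\chi$, in a braided monoidal bicategory. As stated in the arXiv version, these results require no compatibility with $c$. Theorem C below gives the compatibility that is needed.

Related work describes braidings on categories of algebras or coalgebras [BV, BL], duoidal structures on categories of algebras [Z], and monoidal actions of braided categories (see [KYZZ]). Those results do not classify skew duoidal structures on the base.

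### 1.3 New results

**Definition.** A *centred bimonad* is a bimonad $T$ with natural maps $\tau_{A,X}:TA\otimes X\to X\otimes TA$ satisfying:

- **(C1)** $\tau_{A,I}=1$ and $\tau_{A,XY}=(1\otimes\tau_{A,Y})(\tau_{A,X}\otimes1)$.
- **(C2)** $(1\otimes T_0)\tau_{I,X}=T_0\otimes1$ and $(1\otimes T_2)\tau_{AB,X}=(\tau_{A,X}\otimes1)(1\otimes\tau_{B,X})(T_2\otimes1)$.
- **(C3)** $(1\otimes\mu_A)\tau_{TA,X}=\tau_{A,X}(\mu_A\otimes1)$.
- **(C4)** For every algebra $(N,b)$, the map $\tau_{A,N}:FA\otimes N\to N\otimes FA$ is an algebra map.

Condition (C4) is equivalent to

- **(C4′)** $\tau_{A,TB}\,v_{A,B}=v'_{A,B}\,T\tau_{A,B}$.

To obtain (C4′), take $N=FB$ and precompose with $T(1\otimes\eta_B)$. For the converse, take $B=N$ and postcompose with $b\otimes1$.

**Theorem A.** Let $\mathcal A$ be any monoidal category.

1. The assignment $*\mapsto(T,\chi'\chi^{-1})$ is an equivalence from tight normal skew duoidal structures on $\mathcal A$ to centred bimonads on $\mathcal A$. Its inverse is given by (1) and (2).
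2. As $\mathcal A$ varies, this is a 2-equivalence, for the morphisms defined in §4.
3. Isomorphism classes of tight structures correspond bijectively to equivalence classes of pairs $(\mathcal B,\Phi)$. Here $\mathcal B$ is lax braided monoidal, and $\Phi:\mathcal B\to Z_\ell(\mathcal A)$ is a braided strong monoidal functor whose underlying functor to $\mathcal A$ is monadic.

Two pairs are equivalent if there is a braided monoidal equivalence $E$ with a monoidal isomorphism $\Phi'E\cong\Phi$.

Call $X$ *dualizable* if there are maps $n:I\to XY$ and $e:YX\to I$ satisfying the triangle identities. The next theorem assumes neither a braiding nor tightness.

**Theorem B.** In every normal skew duoidal category, $\chi_{A,X}$ is invertible for dualizable $X$. The $T$-algebras with dualizable underlying object form a lax braided monoidal category. In particular, if all objects of $\mathcal A$ are dualizable, Theorem A classifies *all* normal skew duoidal structures on $\mathcal A$.

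An opmonoidal functor $G$ between lax braided categories is *braided* if $G_2\,Gc=c\,G_2$.

**Theorem C.** Let $(\mathcal A,c)$ be lax braided.

1. Formulas (1) and (2), with $\tau=c$, define a skew duoidal structure if and only if $T$ is braided. They give an equivalence between braided bimonads and tight structures satisfying $\chi'=c\chi$.
2. Consider normal skew duoidal categories with lax braided base, braided $T$, and $\chi'=c\chi$, and morphisms whose underlying functors are braided. On these, $*\mapsto T$ is left 2-adjoint to the construction in part 1. The unit is $\chi$ and the counit is invertible.
3. For a tight structure, the functor $*$ is braided if and only if $\tau=c$ and $c_{X,TA}c_{TA,X}=1$ for all $A,X$. In that case $\mathcal A^T$ is symmetric.

**Theorem D.** Parts 1 and 2 of Theorems A and C hold for monoidales (pseudomonoids) in any braided monoidal bicategory, with (C4′) in place of (C4).

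Centred structures on the identity monad are exactly lax braidings, so Theorem A contains the Joyal–Street correspondence. Section 6 gives examples and a classification for finite tensor categories.

## 2. Identities that always hold

Fix a normal skew duoidal structure. Reversing $\otimes$ while keeping $*$ gives another such structure. This exchanges $\chi$ with $\chi'$ and $v$ with $v'$, so every identity below has a *mirror image*.

**Lemma 2.1.** We have
$$\chi_{A,I}=1,\qquad (T_0\otimes1)\chi_{I,X}=\lambda_X, \tag{3}$$
$$(1\otimes\chi_{B,X})\,\chi_{A,B*X}\,\alpha_{A,B,X}=\big((v_{A,B}\,T\chi_{A,B})\otimes1\big)\,\chi_{A*B,X}. \tag{4}$$

Equation (4) is the main computation of [LS, §3]. The following proof uses no braiding.

*Proof.* Equations (3) are counit laws for $\gamma$.

For (4), consider the opmonoidal functors $P(A,B,X)=(A*B)*X$ and $Q(A,B,X)=A*(B*X)$. In $\mathcal A^3$, write $(A,B,X)=\mathbf a\mathbf b\mathbf x$, where
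$$\mathbf a=(A,I,I),\qquad\mathbf b=(I,B,I),\qquad\mathbf x=(I,I,X).$$
Opmonoidality of $\alpha$ gives $Q_3\alpha=(\alpha\otimes\alpha\otimes\alpha)P_3$ at $(\mathbf a,\mathbf b,\mathbf x)$. Postcompose both sides with
$$q=(1*\lambda_I)\otimes\lambda_{B*I}\otimes(\lambda_X\lambda_{I*X}).$$

The counit law for $\gamma$ and opmonoidality of $\lambda$ give, respectively,
$$\big((1*\lambda_I)\otimes\lambda_{B*X}\big)Q_2(\mathbf a,\mathbf{bx})=\chi_{A,B*X},$$
$$\big(\lambda_{B*I}\otimes\lambda_X\lambda_{I*X}\big)Q_2(\mathbf b,\mathbf x)=\chi_{B,X}\lambda_{B*X}.$$
Hence $qQ_3\alpha$ is the left side of (4).

By the skew monoidal axiom $\lambda\alpha=\lambda*1$,
$$q(\alpha\otimes\alpha\otimes\alpha)=\mu_A\otimes T\lambda_B\otimes\lambda_X(\lambda_I*1).$$
The counit law gives
$$\big(1\otimes\lambda_X(\lambda_I*1)\big)P_2(\mathbf{ab},\mathbf x)=\chi_{A*B,X}.$$
Finally, $P_2(\mathbf a,\mathbf b)=T_2\,T\gamma_{A,I;I,B}$, so
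$$(\mu_A\otimes T\lambda_B)P_2(\mathbf a,\mathbf b)=v_{A,B}\,T\chi_{A,B}.$$
Thus $q(\alpha\otimes\alpha\otimes\alpha)P_3$ is the right side of (4). ∎

Put $B=I$ in (4) and postcompose with $1\otimes T_0\otimes1$. Using (3), we get
$$\chi_{A,X}(1*\lambda_X)\alpha_{A,I,X}=(\mu_A\otimes1)\chi_{TA,X}. \tag{5}$$
For an algebra $(N,b)$, put $B=N$ and $X=I$ in (4), and postcompose with $1\otimes b$. This gives
$$\chi_{A,N}(1*b)\alpha_{A,N,I}=(\mu_A\otimes b)T_2\,T\chi_{A,N}. \tag{6}$$

**Shuffle maps.** Let $w$ be a word of objects, each marked as being of the first kind (written $A,B$) or the second kind (written $X,Y$). Let $w_1$ and $w_2$ be the ordered tensor products of the letters of each kind. Then $(w_1,w_2)\in\mathcal A^2$ is the tensor product of the objects $(A,I)$ and $(I,X)$, in the order given by $w$.

Apply the iterated $\gamma$ to this decomposition, and then apply $\lambda$ to each factor $I*X$. This defines a map $s_w$ from $w_1*w_2$ to the tensor product of the letters of $w$, with each $A$ replaced by $TA$. For example,
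$$s_{A,X}=\chi,\qquad s_{X,A}=\chi',\qquad s_{A,B}=T_2,\qquad s_{X,Y}=\lambda_{XY},\qquad s_\varnothing=\gamma_0.$$
The fourth equality is opmonoidality of $\lambda$. Coassociativity of $\gamma$ now gives three rules.

- **(S1)** $s_{w,w'}=(s_w\otimes s_{w'})\gamma$.
- **(S2)** Splitting a letter $AB$ into adjacent letters $A,B$ postcomposes $s_w$ with $T_2$ in that position. Splitting $XY$ into $X,Y$ leaves $s_w$ unchanged.
- **(S3)** With the same map $\kappa=(s_u\otimes1_{A*X}\otimes s_{u'})\gamma_3$,
$$s_{u,A,X,u'}=(1\otimes\chi_{A,X}\otimes1)\kappa,\qquad s_{u,X,A,u'}=(1\otimes\chi'_{A,X}\otimes1)\kappa.$$

## 3. Producing the braiding

Let $\mathcal D\subseteq\mathcal A$ be a full subcategory containing $I$ and closed under $\otimes$. We say that (C1)–(C4) hold *over $\mathcal D$* if they hold with $X,Y$ and the underlying object of $N$ restricted to $\mathcal D$.

**Proposition 3.1.** Suppose $\chi_{A,X}$ is invertible for all $A\in\mathcal A$ and $X\in\mathcal D$. Then $\tau=\chi'\chi^{-1}$ satisfies (C1)–(C4) over $\mathcal D$.

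*Proof.* The unit equations in (C1) and (C2) follow from (3) and its mirror image.

By (S3), replacing adjacent letters $A,X$ by $X,A$ postcomposes $s_w$ with $\tau_{A,X}$. By (S2),
$$s_{A,X,Y}=\chi_{A,XY},\qquad s_{X,Y,A}=\chi'_{A,XY}.$$
Move $A$ past $X$ and then past $Y$, and cancel $\chi_{A,XY}$. This proves (C1). Similarly,
$$s_{A,B,X}=(T_2\otimes1)\chi_{AB,X},\qquad s_{X,A,B}=(1\otimes T_2)\chi'_{AB,X}.$$
Moving $B$ and then $A$ past $X$ proves (C2).

Postcompose (5) with $\tau_{A,X}$ and compare with the mirror image of (5). We obtain
$$\tau_{A,X}(\mu_A\otimes1)\chi_{TA,X}=(1\otimes\mu_A)\chi'_{TA,X},$$
which gives (C3). In the same way, (6) and its mirror image give
$$\tau_{A,N}(\mu_A\otimes b)T_2\,T\chi_{A,N}=(b\otimes\mu_A)T_2\,T\chi'_{A,N}.$$
Cancelling $T\chi_{A,N}$ gives (C4). ∎

We next pass from free algebras to all algebras. The method is the one used for braidings in [BV, §8] and [BL].

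**Lemma 3.2.** Let $T$ be a bimonad. The formula $\tau_{A,X}=\sigma_{FA,X}$ gives a bijection between natural families $\tau$ satisfying (C1)–(C4) over $\mathcal D$, and families $\sigma_{M,X}:MX\to XM$, natural in $M\in\mathcal A^T$ and $X\in\mathcal D$, satisfying:

- **(H1)** $\sigma_{M,I}=1$ and $\sigma_{M,XY}=(1\otimes\sigma_{M,Y})(\sigma_{M,X}\otimes1)$.
- **(H2)** $\sigma_{I,X}=1$ and $\sigma_{MN,X}=(\sigma_{M,X}\otimes1)(1\otimes\sigma_{N,X})$.
- **(H3)** $\sigma_{M,N}$ is an algebra map whenever $N$ is an algebra with underlying object in $\mathcal D$.

*Proof.* Given $\sigma$, conditions (C1)–(C4) follow from (H1)–(H3) and naturality with respect to the algebra maps $T_0,T_2,\mu$. Naturality with respect to the action $a:FM\to M$ gives
$$\sigma_{M,X}(a\otimes1)=(1\otimes a)\tau_{M,X}. \tag{7}$$
Since $a$ is split epic in $\mathcal A$, this determines $\sigma$ from $\tau$.

Conversely, given $\tau$, define $\sigma_{M,X}=(1\otimes a)\tau_{M,X}(\eta_M\otimes1)$. This is natural in $M$ and $X$. It satisfies (7), because
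$$\begin{aligned}
\sigma_{M,X}(a\otimes1)&=(1\otimes a\,Ta)\tau_{TM,X}(\eta_{TM}\otimes1)\\
&=(1\otimes a\mu_M)\tau_{TM,X}(\eta_{TM}\otimes1)=(1\otimes a)\tau_{M,X},
\end{aligned}$$
where the last step is (C3). Comparing (7) for $FA$ with (C3) shows that $\sigma_{FA,X}=\tau_{A,X}$.

Precompose the equations in (H1) and (H2) with the actions of $M$, $I$ or $M\otimes N$, as appropriate. By (7), the resulting equations follow from (C1) and (C2). The actions are split epic, so (H1) and (H2) hold.

Finally, $\sigma_{M,N}(a\otimes1)$ is an algebra map by (7) and (C4). The map $a\otimes1:FM\otimes N\to M\otimes N$ is an algebra map which is split epic in $\mathcal A$. Hence $\sigma_{M,N}$ is an algebra map. ∎

Thus $\sigma$ is a lax braiding on the algebras whose underlying objects lie in $\mathcal D$. For $\mathcal D=\mathcal A$, the family $\sigma$ is exactly a lax braiding on $\mathcal A^T$ together with a braided strict monoidal lift of $U$ to $Z_\ell(\mathcal A)$.

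**Proof of Theorem B.** We use the standard argument that oplax module functors over rigid categories are strong (see [DSS]). Fix $A$, put $L=A*-$, and define
$$\psi_{W,X}=(1\otimes\lambda_X)\gamma_{A,I;W,X}:L(WX)\to LW\otimes X.$$
The axioms for $\gamma$ and opmonoidality of $\lambda$ give
$$\psi_{W,I}=1,\qquad\psi_{W,XY}=(\psi_{W,X}\otimes1)\psi_{WX,Y}.$$
Also $\psi_{I,X}=\chi_{A,X}$. Given duality maps $n:I\to XY$ and $e:YX\to I$, put
$$\omega=(1\otimes e)(\psi_{X,Y}\otimes1)(Ln\otimes1):LI\otimes X\to LX.$$
By naturality of $\psi$,
$$\psi_{I,X}\,\omega=(1\otimes1\otimes e)\big((\psi_{I,XY}\,Ln)\otimes1\big)=(1\otimes1\otimes e)(1\otimes n\otimes1)=1,$$
$$\omega\,\psi_{I,X}=(1\otimes e)\psi_{X,YX}\,L(n\otimes1)=L\big((1\otimes e)(n\otimes1)\big)=1.$$
So $\chi_{A,X}$ is invertible. The dualizable objects include $I$ and are closed under $\otimes$. Proposition 3.1 and Lemma 3.2 therefore apply to them. ∎

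## 4. The classification

**Proposition 4.1.** For a centred bimonad $(T,\tau)$, formulas (1) and (2) define a normal skew duoidal structure. Its bimonad is $T$, and it has $\chi=1$ and $\chi'=\tau$.

*Proof.* The structure (1) is skew monoidal, so only the opmonoidality conditions need proof. Let $\sigma$ be as in Lemma 3.2. We use the usual action associated with a central functor (cf. [KYZZ]):
$$\triangleright:\mathcal A^T\times\mathcal A\to\mathcal A,\qquad M\triangleright X=UM\otimes X.$$
Give it the identity nullary constraint and the binary constraint
$$1\otimes\sigma_{M',X}\otimes1:MM'XX'\to MXM'X'.$$
This is counital by the unit equations in (H1) and (H2). It is coassociative because both maps
$$MM'M''XX'X''\to MXM'X'M''X''$$
expand to $\sigma_{M'',X}$ followed by $\sigma_{M',X}\otimes\sigma_{M'',X'}$, with identities elsewhere. By (H3), the same formula makes the tensor product of $\mathcal A^T$ an opmonoidal functor.

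The following are equalities of opmonoidal functors:
$$U(M\otimes N)=M\triangleright UN,\qquad M\triangleright I=UM,\qquad I\triangleright X=X,$$
$$(M\otimes N)\triangleright X=M\triangleright(N\triangleright X).$$
The first three are immediate. For the last, both binary constraints
$$MM'NN'XX'\to MNXM'N'X'$$
expand by (H1) and (H2) to $\sigma_{M',N}\otimes\sigma_{N',X}$ followed by $\sigma_{M',X}$.

Now $A*X=FA\triangleright X$ is a composite of opmonoidal functors, and its constraints are (2). The unit $\eta$ and counit $\varepsilon$ of $F\dashv U$ are opmonoidal. Hence so is
$$\tilde v:F(FA\triangleright B)\xrightarrow{F(1\triangleright\eta)}F(FA\triangleright UFB)=FU(FA\otimes FB)\xrightarrow{\ \varepsilon\ }FA\otimes FB.$$
Its underlying map is $(\mu\otimes\mu)T_2\,T(1\otimes\eta)=v$. Therefore
$$\alpha=\tilde v\triangleright1,\qquad \lambda=\varepsilon_I\triangleright1,\qquad \rho=\eta$$
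are opmonoidal.

The last sentence of the proposition follows by substitution, using only $\tau_{A,I}=1$ and the counit laws for $T_2$. ∎

### Morphisms

A *morphism* of normal skew duoidal categories is an opmonoidal functor $G$ with an opmonoidal transformation $\theta_{A,X}:G(A*X)\to GA*GX$ such that
$$\begin{gathered}
(1*\theta)\theta\,G\alpha=\alpha(\theta*1)\theta,\\
\lambda(G_0*1)\theta=G\lambda,\qquad(1*G_0)\theta\,G\rho=\rho.
\end{gathered}\tag{8}$$
Equations (8) say that $(G,\theta,G_0)$ is opmonoidal for $*$. A 2-cell is a transformation which is opmonoidal for both products.

An *opmorphism* of bimonads from $T$ to $S$ is an opmonoidal functor $G$ with an opmonoidal transformation $\phi:GT\to SG$ such that
$$\phi_A\,G\eta_A=\eta_{GA},\qquad\phi_A\,G\mu_A=\mu_{GA}\,S\phi_A\,\phi_{TA}.$$
A 2-cell is an opmonoidal $\omega:G\to G'$ with $S\omega_A\,\phi_A=\phi'_A\,\omega_{TA}$. A morphism of *centred* bimonads is an opmorphism satisfying
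$$\tau(\phi\otimes1)G_2=(1\otimes\phi)G_2\,G\tau.$$
For structures on a fixed $\mathcal A$, we take $G=1$.

In the next proposition the domain need not be tight.

**Proposition 4.2.** Let $(\mathcal A,*)$ be a normal skew duoidal category with bimonad $T$. Let $(S,\tau)$ be a centred bimonad on $\mathcal A'$, and give $\mathcal A'$ the structure of Proposition 4.1. The formulas
$$\phi_A=(1*G_0)\theta_{A,I},\qquad\theta_{A,X}=(\phi_A\otimes1)G_2\,G\chi_{A,X} \tag{9}$$
give a bijection between morphisms $(G,\theta):\mathcal A\to\mathcal A'$ and opmorphisms $(G,\phi)$ satisfying
$$\tau_{GA,GX}(\phi_A\otimes1)G_2\,G\chi_{A,X}=(1\otimes\phi_A)G_2\,G\chi'_{A,X}. \tag{10}$$
The two notions of 2-cell agree.

*Proof.* **From $\theta$ to $\phi$.** The transformation $\phi$ is a composite of opmonoidal transformations. It preserves units by the third equation of (8). The second equation gives $G_0\,G\lambda_I=\lambda_I(G_0*G_0)\theta_{I,I}$. Using this and then the first equation,
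$$\begin{aligned}
\phi_A\,G\mu_A
&=(1*\lambda_I)(1*(G_0*G_0))(1*\theta_{I,I})\theta_{A,I*I}\,G\alpha\\
&=\mu_{GA}((1*G_0)*G_0)(\theta_{A,I}*1)\theta_{TA,I}\\
&=\mu_{GA}\,S\phi_A\,\phi_{TA}.
\end{aligned}$$
Opmonoidality of $\theta$ at $(A,I)\otimes(I,X)$ says that
$$\gamma(G_2*G_2)\theta_{A,X}=(\theta_{A,I}\otimes\theta_{I,X})G_2\,G\gamma_{A,I;I,X}.$$
Postcomposing with $(1*G_0)\otimes\lambda(G_0*1)$ gives the first equation below. The second is its mirror image:
$$\chi\theta=(\phi\otimes1)G_2\,G\chi,\qquad\chi'\theta=(1\otimes\phi)G_2\,G\chi'.$$
In $\mathcal A'$ we have $\chi=1$ and $\chi'=\tau$. So $\theta$ is given by (9), and (10) holds.

**From $\phi$ to $\theta$.** By (3) and (4), the pair $(1,\chi)$ satisfies (8) as a map from $*$ to $*_T$.

Put $\bar\theta=(\phi\otimes1)G_2$. We claim that $(G,\bar\theta)$ satisfies (8) as a map from $*_T$ to $*_S$. The two unit equations follow from $S_0\,SG_0\,\phi_I=G_0\,GT_0$ and $\phi\,G\eta=\eta$. The associativity equation follows, by tensoring with an identity and precomposing with $G_2$, from
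$$\begin{aligned}
(\phi_A\otimes\phi_B)G_2\,Gv
&=(\mu\,S\phi_A\otimes1)(\phi_{TA}\otimes\phi_B)G_2\,GT_2\\
&=(\mu\,S\phi_A\otimes1)S_2\,SG_2\,\phi_{TA\otimes B}\\
&=v\,S\bar\theta_{A,B}\,\phi_{TA\otimes B}.
\end{aligned}$$
Hence the composite $\theta=\bar\theta\,G\chi$ satisfies (8).

It remains to show that $\theta$ is opmonoidal for $\otimes$. The nullary condition follows from the second equation of (8) at $I$. By (S1), (S2) and opmonoidality of $\phi$, the two sides of the binary condition are
$$\gamma(G_2*G_2)\theta_{AB,XY}=(1\otimes\tau\otimes1)(\phi_A\otimes\phi_B\otimes1\otimes1)G_4\,Gs_{A,B,X,Y},$$
$$(\theta_{A,X}\otimes\theta_{B,Y})G_2\,G\gamma=(\phi_A\otimes1\otimes\phi_B\otimes1)G_4\,Gs_{A,X,B,Y}.$$
By (S3), both have the form $(\phi_A\otimes h\otimes1)G_3\,G\kappa$ for the same
$$\kappa:(AB)*(XY)\to TA\otimes(B*X)\otimes Y.$$
The two maps $h$ are the two sides of (10) at $(B,X)$, so they agree.

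Finally, $\chi_{A,I}=1$ gives $(1*G_0)\theta_{A,I}=\phi_A$, so the constructions are inverse. For opmonoidal $\omega$, the two formulas (9) show that $(\omega*\omega)\theta=\theta'\omega$ if and only if $S\omega\,\phi=\phi'\omega$. ∎

**Proof of Theorem A.** For a tight structure, $(T,\chi'\chi^{-1})$ is centred by Proposition 3.1. Proposition 4.2, with $G=1$ and $\phi=1$, shows that $\chi$ is an isomorphism from the given structure to the one defined by (1) and (2). Every centred bimonad occurs, by Proposition 4.1.

The first formula in (9) respects identities and composition, by naturality of $\theta$. When the domain is tight, (10) is exactly the condition for a morphism of centred bimonads. Thus we have a 2-functor which is surjective on objects and an isomorphism on hom-categories. This proves part 2. Restricting to $G=1$ proves part 1.

For part 3, recall that bimonad morphisms $\phi:T\to S$ correspond to strict monoidal functors $\phi^*:\mathcal A^S\to\mathcal A^T$ over $\mathcal A$ [BV, §2]. We claim that
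$$\phi\text{ is a morphism of centred bimonads}\iff\phi^*\text{ is a functor over }Z_\ell(\mathcal A). \tag{11}$$
The forward implication follows from the formula for $\sigma$ in Lemma 3.2. The reverse follows from naturality of $\sigma$ at the algebra map $\phi_A:F^TA\to\phi^*F^SA$.

Lemma 3.2 assigns a pair $(\mathcal A^T,\Phi)$ to each centred bimonad. Conversely, take a pair $(\mathcal B,\Phi)$. The monad $T$ of $\mathcal B\to\mathcal A$ is a bimonad, and the comparison $\mathcal B\to\mathcal A^T$ is a monoidal equivalence over $\mathcal A$ [BLV, §2]. The half-braidings of $\Phi$ transport along it to a family satisfying (H1)–(H3). So every pair arises up to equivalence.

An equivalence between two pairs of the form $(\mathcal A^T,\Phi)$ can be made to commute strictly with the functors $\Phi$, by transporting algebra structures. It is then $\phi^*$ for a bimonad morphism $\phi$, which is invertible by uniqueness of left adjoints. By (11), the pairs are equivalent exactly when the centred bimonads are isomorphic. ∎

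## 5. Braided bases

**Proof of Theorem C.**

*Part 1.* The family $\tau_{A,X}=c_{TA,X}$ always satisfies (C1)–(C3), by naturality and the lax braiding axioms. If $T$ is braided, then
$$v'\,Tc=(1\otimes\mu)\,c\,T_2=c\,v,$$
which is (C4′). Conversely, precomposing (C4′) with $T(\eta_A\otimes1)$ gives $c\,T_2=T_2\,Tc$. So $(T,c)$ is centred exactly when $T$ is braided.

If (1) and (2) define a skew duoidal structure, substitution shows that its bimonad is $T$, with $\chi=1$ and $\chi'=c$. Proposition 3.1 then shows that $(T,c)$ is centred. The converse is Proposition 4.1. Every bimonad morphism commutes with $c$ by naturality, so Theorem A gives the asserted equivalence.

*Part 2.* If $G$ is braided and $\chi'=c\chi$, then
$$c(\phi\otimes1)G_2\,G\chi=(1\otimes\phi)G_2\,G(c\chi)=(1\otimes\phi)G_2\,G\chi'.$$
Thus (10) is automatic. Proposition 4.2 now gives the isomorphisms of hom-categories for the adjunction. They are 2-natural because $\theta\mapsto\phi$ respects composition. The identity opmorphism corresponds to $(1,\chi)$, and the counit is the identity.

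*Part 3.* The functor $*$ is braided when
$$c\,\gamma_{A,B;X,Y}=\gamma_{B,A;Y,X}(c_{A,B}*c_{X,Y}).$$
Taking $B=X=I$ and applying $\lambda$ gives $c\chi=\chi'$. Taking $A=Y=I$ similarly gives $c\chi'=\chi$. For invertible $\chi$, these are the stated conditions.

Conversely, assume those conditions. Then $T$ is braided by part 1, and we may take the structure to be (1) and (2). With $P=TA$ and $Q=TB$,
$$c_{PX,QY}=(1\otimes c_{P,Y}\otimes1)(c_{P,Q}\otimes c_{X,Y})(1\otimes c_{X,Q}\otimes1).$$
Since $c_{X,Q}c_{Q,X}=1$,
$$c\,\gamma=(1\otimes c_{P,Y}\otimes1)(c_{P,Q}T_2\otimes c_{X,Y})=\gamma\,(c*c).$$
Finally, the underlying object of an algebra $M$ is a retract of $TM$. Hence $c_{N,M}c_{M,N}=1$ for all algebras $M,N$. ∎

Neither condition in Theorem C(1) can be omitted from [LS, Theorem 2.1].

- For a bialgebra $H$, the bimonad $H\otimes-$ on vector spaces is braided exactly when $H$ is cocommutative. For any other $H$, formulas (1) and (2) with $\tau=c$ do not define a skew duoidal category.
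- Take $\mathbb Z/2$-graded vector spaces in characteristic different from $2$, with $c$ the unsigned flip. The identity monad with the Koszul symmetry is centred. The condition $\tau=c$ is invariant under isomorphism, so this tight structure is not isomorphic to any obtained from $c$.

## 6. Examples and applications

**Example 6.1 (a base with no lax braiding).** Let $K$ be a nonabelian group. Let $\mathcal A$ be the category of $K$-graded sets, with tensor product $A\times B$ graded by $|(a,b)|=|a||b|$. Singletons of noncommuting degrees show that $\mathcal A$ has no lax braiding.

Put $TA=K\times A$, with $|(g,a)|=g|a|g^{-1}$. The multiplication and diagonal of $K$ make $T$ a bimonad. Define
$$\tau((g,a),x)=(x,(|x|^{-1}g,a)).$$
This preserves degrees, and (C1)–(C3) are immediate. Both sides of (C4′) send $(h,((g,a),b))$ to $((h,b),(h|b|^{-1}g,a))$. So $\mathcal A$ has a tight structure with $A*X=K\times A\times X$.

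**Example 6.2 (sharpness).** Take the poset of reflexive relations on a three-element set. Let $\otimes$ be composition and $*$ be union. Both have the diagonal as unit, and
$$AB\cup XY\subseteq(A\cup X)(B\cup Y).$$
This is a normal duoidal structure with $T=1$. Composition is not commutative, so $\mathcal A^T$ has no lax braiding. Thus tightness cannot be dropped from Theorem A, nor dualizability from Theorem B.

**Corollary 6.3.** If $Z_\ell(\mathcal A)\to\mathcal A$ has a left adjoint, then $\mathcal A$ has an initial tight structure. Its category of algebras is $Z_\ell(\mathcal A)$.

*Proof.* The functors $X\otimes-$ and $-\otimes X$ preserve split coequalizers. So the forgetful functor creates coequalizers of pairs that split in $\mathcal A$, and it is strictly monadic by Beck's theorem. By Lemma 3.2, the identity of $Z_\ell(\mathcal A)$ makes its monad centred. For any centred $S$, there is exactly one functor $\mathcal A^S\to Z_\ell(\mathcal A)$ over $Z_\ell(\mathcal A)$. Apply (11) and Theorem A. ∎

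For finite tensor categories we follow [EGNO]. The field is algebraically closed, and tensor functors are linear, exact and faithful.

**Corollary 6.4.** Let $\mathcal C$ be a finite tensor category. There is a bijection between:

- isomorphism classes of normal skew duoidal structures on $\mathcal C$ with $\alpha$ invertible and $-*I$ linear and right exact;
- equivalence classes of braided finite tensor categories $\mathcal B$ equipped with a braided tensor functor to the Drinfeld centre $Z(\mathcal C)$.

*Proof.* We use two known facts about a rigid category $\mathcal C$. First, $Z_\ell(\mathcal C)=Z(\mathcal C)$ [DPS]. Second, the algebras of a bimonad form a rigid category exactly when both fusion maps are invertible [BV, §3; BLV, §3].

By Theorem B and its mirror image, every normal structure on $\mathcal C$ is tight and has $\tau$ invertible. By (1), $\alpha$ is invertible exactly when $v$ is. By (C4′), this holds exactly when both $v$ and $v'$ are invertible, that is, when $\mathcal C^T$ is rigid.

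Write $\mathcal C\simeq R\text{-mod}$ as a linear category, with $R$ finite-dimensional. By the Eilenberg–Watts theorem, a linear right exact monad is $R'\otimes_R-$ for a map $R\to R'$ of finite-dimensional algebras. Hence $\mathcal C^T$ is finite abelian and $U$ is exact and faithful. So a structure in the first list gives a pair in the second.

Conversely, a tensor functor $\mathcal B\to\mathcal C$ between finite tensor categories has a left adjoint. It is exact and faithful, hence monadic by Beck's theorem, and its monad is linear and right exact. Thus Theorem A(3) restricts to the stated bijection. ∎

## 7. Braided monoidal bicategories

Let $\mathcal M$ be a braided monoidal bicategory with braiding $\mathsf b$, and let $(A,p,j)$ be a monoidale in it. As in [LS, §3], a normal skew duoidal structure is a skew monoidale $(A,m,j)$ among monoidales and opmonoidal morphisms. Its interchange is a 2-cell
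$$\gamma:m(p\otimes p)(1\otimes\mathsf b\otimes1)\Rightarrow p(m\otimes m).$$
Read as pastings, the formulas of §1 define a bimonad $t=m(1\otimes j)$ and 2-cells
$$\chi:m\Rightarrow p(t\otimes1),\qquad\chi':m\,\mathsf b\Rightarrow p(1\otimes t).$$
A centred bimonad has a 2-cell $\tau:p(t\otimes1)\mathsf b\Rightarrow p(1\otimes t)$ satisfying (C1)–(C3) and (C4′). A lax braiding is such a 2-cell for $t=1$.

The bicategory $\mathcal M$ need not have Eilenberg–Moore objects. We therefore check equations in $\mathbf{Cat}$, using the following lemma.

**Lemma 7.1.** For each object $A$ there is a braided lax monoidal pseudofunctor $\Gamma:\mathcal M\to\mathbf{Cat}$ for which all the induced functors
$$\mathcal M(A^{\otimes k},B)\to[(\Gamma A)^k,\Gamma B],\qquad f\mapsto\hat f,$$
are faithful.

*Proof.* Gurski's coherence theorem [G] says that the free braided monoidal bicategory on one object is braided monoidally biequivalent to the braid groupoid $\mathbb B$, regarded as locally discrete. So there is a braided monoidal pseudofunctor $P:\mathbb B\to\mathcal M$ with $P1\simeq A$.

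Let $\Gamma B$ be the Grothendieck construction of $\mathcal M(P-,B)$. Its objects are pairs $(r,f:Pr\to B)$. A morphism $(r,f)\to(r,g)$ is a braid $\beta$ on $r$ strings together with a 2-cell $f\Rightarrow g\,P\beta$. Postcomposition makes $\Gamma$ a pseudofunctor. Define
$$(r,f)\boxtimes(s,g)=\big(r+s,\ P(r+s)\simeq Pr\otimes Ps\xrightarrow{f\otimes g}B\otimes C\big),$$
with unit $(0,P0\simeq I)$.

The associativity and unit isomorphisms for $\boxtimes$ lie over identity braids. The isomorphism
$$\Gamma\mathsf b\big((r,f)\boxtimes(s,g)\big)\cong(s,g)\boxtimes(r,f)$$
lies over the block braid $\beta_{r,s}$. In each case, the 2-cell component is the pseudonaturality cell of the corresponding constraint of $\mathcal M$, pasted with the corresponding structure cell of $P$.

Each axiom for $\Gamma$ has a braid component and a 2-cell component. The braid component is a braided monoidal axiom in $\mathbb B$. For the 2-cell component, move the structure modifications of $\mathcal M$ across $f\otimes g\otimes\cdots$, using their modification property. The equation becomes the corresponding axiom for $P$, whiskered by this tensor product and pasted with the same pseudonaturality cells on both sides. So the axioms hold.

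Finally, let $x=(1,P1\simeq A)\in\Gamma A$. For a 2-cell $\xi$, the component of $\hat\xi$ at $(x,\dots,x)$ is the identity braid together with $\xi$ whiskered by an equivalence $Pk\simeq A^{\otimes k}$. This determines $\xi$. ∎

**Proof of Theorem D.** Since $\Gamma$ is braided lax monoidal, the assignment $f\mapsto\hat f$ coherently turns composition and tensoring of 1-cells into substitution of functors, and turns $\mathsf b$ into interchange of variables. This is the usual mechanism by which such pseudofunctors preserve monoidales and their braidings [DS]. It sends each of our pastings to the natural transformation given by the same formula. In particular, it preserves the structures and morphisms under discussion, and it preserves tightness.

All constructions in parts 1 and 2 of Theorems A and C are given by pasting formulas. They are the definitions of $T,\chi,\chi'$, the formula $\tau=\chi'\chi^{-1}$, and (1), (2) and (9). So they make sense in $\mathcal M$.

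What must be checked is that the resulting cells satisfy their axioms and that the constructions are inverse as stated. Each such assertion is an equation between parallel 2-cells in some $\mathcal M(A^{\otimes k},B)$. Choose $\Gamma$ for that $A$. The hypotheses pass to $\mathbf{Cat}$, where the image of the equation holds by §§2–5. By Lemma 7.1, the equation holds in $\mathcal M$. ∎
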